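\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dh}{\Delta_{\mathrm{hor}}}

\begin{document}

\title[Optimal pinching for nearly K\"ahler manifolds]
{Optimal curvature pinching for nearly K\"ahler manifolds}
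\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C20, 53C29}
\keywords{Nearly K\"ahler manifolds, curvature pinching, connections with
skew-symmetric torsion, maximum principle}

\begin{abstract}
A.~Gray conjectured that a compact nearly K\"ahler manifold with positive
sectional curvature and constant scalar curvature is a Fubini--Study
projective space or the round $6$-sphere. The twistor space $\CP^3$ is a known
counterexample. We determine the exact pinching under which the conjecture
holds: it is true for strict pointwise $1/16$-pinching, and in dimension six
$\CP^3$ is the only additional space in the limiting case. In that dimension we
also find the optimal holomorphic pinching constant, $1/10$, and we show that a
complete strictly nearly K\"ahler manifold is locally homogeneous if and only
if its characteristic connection has non-negative sectional curvature.
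\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $(M^{2n},g,J)$ be a compact nearly K\"ahler manifold with positive
sectional curvature and constant scalar curvature. If it is K\"ahler, then it
is a complex projective space with its Fubini--Study metric. More generally,
Gray proved that a compact K\"ahler manifold of non-negative sectional
curvature and constant scalar curvature is locally symmetric \cite{Gr2}. He
conjectured that the round $6$-sphere is the only non-K\"ahler example of
positive curvature (see the introduction of \cite{SS}). The conjecture fails as
it stands, since the nearly K\"ahler metric of the twistor space $\CP^3$ is
positively curved, with pinching constant $1/16$ (\cite{SS}, \cite{Zi}). This
leaves the problem of deciding how much pinching is needed to make it true.
Sekigawa and Sato \cite{SS} adapted Gray's analysis on the unit sphere bundle
and characterized $S^6$ under additional conditions on the holomorphic
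sectional curvature. Theirs is the closest earlier work; to our knowledge, the
optimal constants have not been determined. Nagy's structure theorem
\cite{Na2} reduces the problem to dimension six. There the metric is
automatically Einstein, no classification is available, and inhomogeneous
examples exist \cite{FH}.

\smallskip\noindent
We show that the known counterexample is the extremal one. Denote by $K$ the
sectional curvature and by $H$ the holomorphic sectional curvature of a
complete, simply connected, strictly nearly K\"ahler $6$-manifold of scalar
curvature $30$. If at every point at least one of the inequalities
\[
K_{\min}\ \geq\ \frac{1}{16}\,K_{\max}\,,\qquad
H_{\min}\ \geq\ \frac{1}{10}\,H_{\max}\,,\qquad
K_{\min}\ \geq\ \frac14\,,\qquad
H_{\min}\ \geq\ \frac25
\]
holds, then the manifold is $S^6$ or $\CP^3$ (Theorem~\ref{pinch}). On $\CP^3$
all four are equalities. It follows that Gray's conjecture holds in every
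dimension under strict pointwise $1/16$-pinching (Theorem~\ref{alldim}). We
also obtain a nearly K\"ahler counterpart of Gray's theorem: the four
homogeneous nearly K\"ahler $6$-manifolds are characterized by the
non-negativity of the sectional curvature of their characteristic connection
(Theorem~\ref{homog}). We do not decide whether an inhomogeneous example can
have positive curvature with pinching below $1/16$.

\smallskip\noindent
The proof starts by rewriting the elliptic equation for the Weyl tensor in
terms of the characteristic connection. On holomorphic planes the two
Laplacians differ by a constant, and the resulting equation is the one valid on
a K\"ahler--Einstein threefold, with the Einstein constant shifted from $5$ to
$6$. We then use two ideas from K\"ahler geometry. The first, due to Berger
\cite{Be1}, is to evaluate the equation in a direction of maximal holomorphic
sectional curvature. The second, due to Mok and Zhong \cite{MZ}, is to obtain a
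holonomy reduction from the set of these directions. Our hypotheses do not
directly give the non-negativity of bisectional curvature on which those
arguments rest. We replace it by a quadratic inequality at the maximal
directions, and show that a violation of this inequality produces planes whose
curvature is below all four bounds.

\section{A review of curvature formulas for nearly K\"ahler
$6$-manifolds}\label{review}
\noindent
An almost Hermitian manifold is \emph{nearly K\"ahler} if $(\nabla^g_XJ)X=0$
for all $X$, where $\nabla^g$ is the Levi-Civita connection. It is
\emph{strictly} nearly K\"ahler if, in addition, $\nabla^g_XJ\neq0$ for all
$X\neq 0$. Manifolds are assumed to be connected. Up to the end of
Section~\ref{six}, $(M^6,g,J)$ is a complete, simply connected, strictly nearly
K\"ahler manifold of dimension six; for other complete manifolds the results
apply to the universal covering. The metric is Einstein with positive scalar
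curvature \cite{Gr1}, so $M^6$ is compact. We normalize it by
\[
\Ric^g\ =\ 5\,g\,,\qquad \Scal^g\ =\ 30\,.
\]
The \emph{characteristic connection} $\nabla$ is defined by
\[
\nabla^g_X\ =\ \nabla_X+A_X\,,\qquad A_X\ :=\ \tfrac12\,J\,(\nabla^g_XJ)\,.
\]
We recall its basic properties (see \cite{Gr1}, \cite{Ki}, \cite{BM}). It has
skew-symmetric torsion, hence the same geodesics as $\nabla^g$, and the tensors
$g$, $J$ and $A$ are $\nabla$-parallel. Each tangent space can be identified
unitarily with $\C^3$ in such a way that
\begin{equation}\label{cross}
A_XY\ =\ \tfrac12\ \overline{X\times Y}\,,
\end{equation}
where $\times$ is the complex bilinear cross product. In particular, $A_X$
anticommutes with $J$, and the holonomy group $\Hol(\nabla)$ is contained in
$\SU(3)$.

We regard curvature tensors as symmetric bilinear forms on
$\Lambda^2\cong\so(6)$. The sign is chosen so that $K(X,Y)=R^g(X,Y,X,Y)$ for
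orthonormal vectors, and we write $H(X)=K(X,JX)$. The symbols $K_{\min}$,
$K_{\max}$, $H_{\min}$, $H_{\max}$ always denote extrema over a single tangent
space. The curvature tensor $R$ of $\nabla$ is also symmetric in pairs. It
differs from $R^g$ by a universal quadratic expression in $A$, and
\begin{equation}\label{charsec}
R(X,Y,X,Y)\ =\ R^g(X,Y,X,Y)-|A_XY|^2\,.
\end{equation}
The correction term vanishes for $Y=JX$. It equals $1/4$ for unit vectors with
$Y\perp X,JX$.

Denote by $R_1$ the curvature tensor of constant sectional curvature one, and
by $W:=R^g-R_1$ the Weyl tensor. The Riemannian cone over $M^6$ has holonomy in
$\mathrm{G}_2$ (see \cite{Ba}). Along $r=1$ its curvature tensor is $W$,
extended by zero in the radial direction. Hence $W$ takes values in the
stabilizer $\su(3)$ of the radial vector,
\begin{equation}\label{su3}
W(\alpha,\,\cdot\,)\ =\ 0\qquad\text{for all }\alpha\in\su(3)^{\perp}.
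\end{equation}
In other words, $W$ has the symmetries of a Ricci-flat K\"ahler curvature
tensor. Since $\nabla$ preserves the subbundle $\su(3)$, equation \eqref{su3}
holds for $\nabla_XW$ as well.

\begin{thm}[{\cite{Ha}, \cite{Br}}]\label{hamilton}
The curvature tensor of an Einstein manifold with $\Ric^g=\lambda\, g$
satisfies $\tr(\nabla^g)^2R^g+Q(R^g)=2\lambda\,R^g$, where
\[
Q(S)_{ijkl}\ :=\ \sum_{p,q}S_{ijpq}S_{klpq}
+2\sum_{p,q}\big(S_{ipkq}S_{jplq}-S_{iplq}S_{jpkq}\big)\,.
\]
\end{thm}

\noindent
In our situation $Q(R_1)=10\,R_1$. As $W$ is trace-free, the mixed terms in
$Q(R_1+W)$ add up to $4\,(W_{ijkl}+W_{iklj}+W_{iljk})=0$. Thus
\begin{equation}\label{weyl}
\tr(\nabla^g)^2\,W\ =\ 10\,W-Q(W)\,.
\end{equation}
We also need two classification results.

\begin{thm}[{\cite{Bu}}]\label{butruille}
If $(M^6,g,J)$ is homogeneous, then it is one of the normal homogeneous
$3$-symmetric spaces
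\begin{gather*}
S^6=\mathrm{G}_2/\SU(3)\,,\qquad S^3\times S^3=\SU(2)^3/\SU(2)\,,\\
\CP^3=\Sp(2)/\U(1)\Sp(1)\,,\qquad F(1,2)=\SU(3)/T^2\,.
\end{gather*}
\end{thm}

\begin{thm}[{\cite{BM}}]\label{belgun}
If $\Hol(\nabla)$ preserves a complex line, then $M^6$ is $\CP^3$ or $F(1,2)$.
\end{thm}

\noindent
The following consequence is known (compare \cite{Na2}). We include the short
argument.

\begin{prop}\label{reduced}
If $\Hol(\nabla)\neq\SU(3)$, then $M^6$ is homogeneous.
\end{prop}

\begin{proof}
A connected proper Lie subgroup of $\SU(3)$ either preserves a complex line or
is conjugate to $\SO(3)$. By Theorem~\ref{belgun}, only the second case has to
be treated. Then $TM^6=V_0\oplus JV_0$ is an orthogonal sum of parallel real
subbundles. For any vector $e$, the tensor $B:=\nabla_eR=\nabla_eW$ is an
algebraic curvature tensor with values in $\so(3)$. Let $X,Y,Z\in V_0$. Pair
symmetry gives $B(X,JY)=0$, and the Bianchi identity then gives $B(X,Y)JZ=0$.
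Since the values of $B$ commute with $J$, we conclude that
$B(JX,JY)=B(X,Y)=0$. Hence the torsion and the curvature of $\nabla$ are both
parallel, and $(M^6,g,J)$ is homogeneous by the theorem of Ambrose and Singer
\cite{AS}.
\end{proof}

\section{The Laplacian of the holomorphic sectional curvature}
\noindent
On the unit sphere bundle $SM^6$ we consider the function
\[
h(X)\ :=\ W(X,JX,X,JX)\ =\ H(X)-1\,.
\]
It is the holomorphic sectional curvature of a scalar-flat K\"ahler curvature
tensor. Therefore it has mean value zero on each fibre, and it vanishes on a
whole fibre only if $W$ vanishes at that point.

\begin{dfn}
Let $X\in S_pM^6$, and let $e_1,\dots,e_6$ be an orthonormal basis at $p$.
Denote by $X_i(t)$ the $\nabla$-parallel transport of $X$ along the geodesic
with initial velocity $e_i$. The \emph{horizontal Laplacian} of a function $f$
on $SM^6$ is
\[
(\Dh f)(X)\ :=\ \sum_{i=1}^6\frac{d^2}{dt^2}\Big|_{t=0}f\big(X_i(t)\big)\,.
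\]
\end{dfn}

\begin{lem}\label{casimir}
The operator $C(\alpha):=\sum_i[A_{e_i},[A_{e_i},\alpha]]$ satisfies
$C(\alpha)=-\alpha$ for $\alpha\in\su(3)$, and $C(J)=-4J$.
\end{lem}

\begin{proof}
Let $u_1,u_2,u_3$ be the standard basis of $\C^3$, and let $L_k$ be the real
matrix of $Z\mapsto u_k\times Z$. By \eqref{cross} we have
$A_{u_k}Z=\frac12L_k\bar Z$ and $A_{Ju_k}Z=-\frac i2L_k\bar Z$. For any complex
matrix $N$ it follows that
\[
\sum_{i=1}^6A_{e_i}NA_{e_i}\ =\ \frac12\sum_{k=1}^3L_k\bar NL_k
\ =\ \frac12\,\big(\bar N^{T}-\tr(\bar N)\cdot\mathrm{Id}\big)\,.
\]
The right hand side equals $-\mathrm{Id}$ for $N=\mathrm{Id}$, $J$ for $N=J$,
and $-\alpha/2$ for $N=\alpha\in\su(3)$. It remains to expand the double
commutator.
\end{proof}

\begin{prop}\label{shift}
For every unit vector $X$,
\[
(\Dh h)(X)\ =\ 12\,h(X)-Q(W)(X,JX,X,JX)\,.
\]
\end{prop}

\begin{proof}
Along a geodesic with velocity $e$, the endomorphism $A_e$ is
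$\nabla$-parallel. Letting it act on tensors as a derivation, we have
\[
(\nabla^g_e)^2W\ =\ \nabla_e^2W+2\,A_e\cdot\nabla_eW+A_e\cdot A_e\cdot W\,.
\]
We evaluate this identity on $(\alpha,\alpha)$, where
$\alpha:=X\wedge JX\in\un(3)$. The commutator $[A_e,\alpha]$ anticommutes with
$J$ and therefore lies in $\su(3)^\perp$. By \eqref{su3},
\begin{align*}
(A_e\cdot\nabla_eW)(\alpha,\alpha)
 &=-2\,(\nabla_eW)([A_e,\alpha],\alpha)\ =\ 0\,,\\
(A_e\cdot A_e\cdot W)(\alpha,\alpha)
 &=2\,W([A_e,[A_e,\alpha]],\alpha)+2\,W([A_e,\alpha],[A_e,\alpha])\\
 &=2\,W([A_e,[A_e,\alpha]],\alpha)\,.
\end{align*}
Now sum over $e=e_1,\dots,e_6$. Lemma~\ref{casimir} and $W(J,\cdot\,)=0$ yield
\[
\big(\tr(\nabla^g)^2W\big)(\alpha,\alpha)\ =\ (\Dh h)(X)-2\,h(X)\,,
\]
and the assertion follows from \eqref{weyl}.
\end{proof}

\noindent
To compute the quadratic term, fix a unit vector $X$ and put
$V:=\{X,JX\}^\perp$. For $Y,Z\in V$ define
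\[
v(Y):=W(X,JX,X,JY)\,,\qquad P(Y,Z):=W(X,Y,X,Z)\,.
\]
We split the symmetric form $P=P'+P''$ into its $J$-invariant and its
$J$-anti-invariant part. The Bianchi identity gives
\begin{equation}\label{beta}
\beta(Y)\ :=\ W(X,JX,Y,JY)\ =\ P(Y,Y)+P(JY,JY)\ =\ 2\,P'(Y,Y)\,.
\end{equation}
Since $W$ is Ricci-flat, the two eigenvalues of the Hermitian form $\beta$ on
$V\cong\C^2$ have sum $-h$, where $h=h(X)$. We write them as
\[
\beta_2\ =\ -\,\frac{h+d}{2}\,,\qquad \beta_3\ =\ -\,\frac{h-d}{2}\,,
\qquad d=d(X)\ \geq\ 0\,,
\]
and we introduce the function
\[
E(X)\ :=\ 2\,h\,(3-h)-d^2\,.
\]

\begin{prop}\label{laplace}
On $SM^6$ we have
\[
\Dh h\ =\ 2\,E+4\,|P''|^2+q(v)\,,
\]
where $q$ is a universal quadratic form.
\end{prop}

\begin{proof}
Choose $e_1=X$ and $e_2=JX$. Then
\[
Q(W)_{1212}\ =\ \sum_{p,q}\big(W_{12pq}^2+2\,W_{1p1q}W_{2p2q}
-2\,W_{1p2q}W_{2p1q}\big)\,.
\]
The terms with $p,q\leq2$ contribute $2h^2$. If exactly one of $p,q$ is at most
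$2$, each factor is either zero or, up to sign, a value of $v$. For
$Y,Z\in V$ the K\"ahler symmetries of $W$ give
\begin{align*}
W(X,JX,Y,Z)&=2P'(JY,Z)\,, & W(JX,Y,JX,Z)&=(P'-P'')(Y,Z)\,,\\
W(X,Y,JX,Z)&=-P(Y,JZ)\,, & W(JX,Y,X,Z)&=-P(Z,JY)\,.
\end{align*}
Hence the three sums over $p,q\geq3$ contribute, in this order,
$4|P'|^2$, $2(|P'|^2-|P''|^2)$ and $-2\tr(PJPJ)=2(|P'|^2-|P''|^2)$. Finally,
$8|P'|^2=4(\beta_2^2+\beta_3^2)=2h^2+2d^2$. Altogether,
\[
Q(W)_{1212}\ =\ 4h^2+2d^2-4\,|P''|^2-q(v)\,,
\]
and we insert this into Proposition~\ref{shift}.
\end{proof}

\noindent
The same tensors describe the vertical derivatives of $h$. For a unit vector
$Y\in V$, the function $h_Y(t):=h(\cos t\,X+\sin t\,Y)$ satisfies
\begin{equation}\label{vertical}
h_Y'(0)\ =\ 4\,v(Y)\,,\qquad h_Y''(0)\ =\ -4\,h+8\,\beta(Y)-8\,P''(Y,Y)\,.
\end{equation}
In particular, if $Y$ is an eigenvector for $\beta_3$, then
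\begin{equation}\label{verttrace}
h_Y''(0)+h_{JY}''(0)\ =\ 8\,(d-2h)\,.
\end{equation}
We call a unit vector \emph{maximal} if it maximizes $H$ in its own tangent
space. At a maximal vector, \eqref{vertical} and \eqref{verttrace} imply
\begin{equation}\label{maximal}
v\ =\ 0\,,\qquad 0\ \leq\ d\ \leq\ 2h\,,\qquad E\ \geq\ 6\,h\,(1-h)\,.
\end{equation}

\section{The holonomy group of the characteristic connection}
\noindent
We now show that the sign of $E$ at the maximal vectors controls the holonomy
of $\nabla$. In one degenerate case we use the following variant of Bony's
maximum principle, due to Brendle and Schoen.

\begin{thm}[{\cite[Prop.~4]{BS}}]\label{bony}
Let $Z_1,\dots,Z_k$ be smooth vector fields on an open subset of $\R^N$, and
let $u\geq0$ be a smooth function such that, for some constant $c>0$,
\[
\sum_{j=1}^k(D^2u)(Z_j,Z_j)\ \leq\
-\,c\inf_{|\xi|\leq1}(D^2u)(\xi,\xi)+c\,|Du|+c\,u\,.
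\]
If a smooth path $\gamma$ starts at a zero of $u$ and satisfies
$\gamma'=\sum_jf_j\,Z_j(\gamma)$ with smooth functions $f_j$, then $u$ vanishes
along $\gamma$.
\end{thm}

\begin{thm}\label{key}
Suppose that $E\geq0$ at every maximal vector. Then $m:=H_{\max}-1$ is
constant, and one of the following cases occurs:
\begin{enumerate}
\item $m=0$, and $M^6$ is the round sphere;
\item $m=1$, and $\Hol(\nabla)\neq\SU(3)$;
\item $m>1$, and $\Hol(\nabla)$ preserves a complex line.
\end{enumerate}
In each case $M^6$ is homogeneous.
\end{thm}

\begin{proof}
Let $X$ be a maximal vector at $p$, and extend it by $\nabla$-parallel
transport along the geodesics issuing from $p$. The smooth function $f:=h(X)$
satisfies $f\leq m$ near $p$, with equality at $p$. By
Proposition~\ref{laplace} and \eqref{maximal},
\[
\tr\mathrm{Hess}(f)(p)\ =\ (\Dh h)(X)\ =\ 2\,E+4\,|P''|^2\ \geq\ 0\,.
\]
So the continuous function $m$ is subharmonic in the barrier sense, and it is
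constant by Calabi's maximum principle \cite{Ca}. Every maximal vector is now a
maximum point of $h$ on the whole of $SM^6$. Consequently,
\begin{equation}\label{zero}
\Dh h\ =\ 0\,,\qquad E\ =\ 0\,,\qquad P''\ =\ 0
\end{equation}
at all maximal vectors. If $m=0$, then $W=0$, so that $g$ is round and $R$ is
$\nabla$-parallel. This is case (1). Otherwise \eqref{maximal} forces
$m\geq1$.

\smallskip\noindent
Suppose that $m=1$, and put $u:=1-h\geq0$. On the open set $\{h>0\}$, which
contains all zeros of $u$, we have
\[
-E\ =\ (d-2h)(d+2h)-6\,h\,u\ \leq\ c_1\max\{d-2h,0\}
\]
for a constant $c_1$. Proposition~\ref{laplace} and \eqref{vertical} then give
\[
\Dh u\ \leq\ 2c_1\max\{d-2h,0\}+c_2\,|du|\,.
\]
By \eqref{verttrace}, the number $-8(d-2h)$ is a sum of two second derivatives
of $u$ along great circles in the fibre. Passing to local coordinates changes
second derivatives only by terms bounded by a multiple of $|du|$. Hence
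Theorem~\ref{bony} applies locally, with $Z_j$ the horizontal lifts of an
orthonormal frame. It shows that the zero set of $u$ is invariant under
$\nabla$-parallel transport. This set meets each fibre in a non-empty subset,
which is proper because $h$ has mean value zero. Since $\SU(3)$ acts
transitively on $S^5$, we are in case (2).

\smallskip\noindent
Suppose finally that $m>1$. At a maximal vector, $d^2=2m(3-m)<4m^2$, and
\eqref{vertical} and \eqref{zero} yield
\begin{equation}\label{nondeg}
h_Y''(0)\ \leq\ 4\,(d-2m)\ <\ 0\qquad\text{for all unit vectors }Y\in V.
\end{equation}
Thus every maximal complex line is a non-degenerate critical point of $h$ on
its projectivized tangent space. In particular, there are only finitely many
maximal lines at a given point. By the implicit function theorem they extend to
smooth fields $\ell_1,\dots,\ell_r$ of critical lines, and by compactness every
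maximal line at a nearby point belongs to one of these fields. The finitely
many closed sets $\{h(\ell_j)=m\}$ therefore cover a neighbourhood, and one of
them contains a ball $U$. Let $X$ be a unit section of the corresponding field
$\ell$ over $U$.

At a point $X(p)$ with $p\in U$, the Hessian of $h$ on $SM^6$ is negative
semi-definite. Its trace over the horizontal space vanishes by \eqref{zero}, so
all horizontal vectors lie in its kernel. Since $h\circ X$ is constant, the
vectors $dX(e)$ lie in the kernel too. The same is then true of their vertical
parts $\nabla_eX$, and \eqref{nondeg} shows that $\nabla_eX$ is a multiple of
$JX$. This means that $\ell$ is $\nabla$-parallel on $U$.

The Einstein metric $g$ is real analytic in harmonic coordinates \cite{DK}. So
is $J$, because it solves the elliptic equation $\tr(\nabla^g)^2J=C(J)=-4J$.
For a real analytic connection on a simply connected manifold, the holonomy
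group coincides with the local holonomy group at any point
\cite[Ch.~II, \S10]{KN}. Hence we are in case (3).

\smallskip\noindent
Homogeneity follows from \cite{AS} in case (1) and from
Proposition~\ref{reduced} in the other two cases.
\end{proof}

\section{Explicit examples: The homogeneous nearly K\"ahler
$6$-manifolds}\label{examples}
\noindent
On each of the four spaces $G/G_0$ of Theorem~\ref{butruille}, $\nabla$ is the
canonical connection of a normal homogeneous metric. Therefore
\begin{equation}\label{normal}
R(X,Y,X,Y)\ =\ \big|[X,Y]_{\mathfrak g_0}\big|^2\ \geq\ 0\,,
\end{equation}
and all invariant subbundles are parallel. By pair symmetry, $R(X,Y)=0$
whenever $X$ lies in a parallel subbundle and $Y$ is orthogonal to it. If a
unit vector $X$ lies in a parallel complex line, \eqref{charsec} and
\eqref{beta} thus give
\begin{equation}\label{line}
\beta_2\ =\ \beta_3\ =\ -\tfrac32\,,\qquad h(X)\ =\ 3\,,\qquad H(X)\ =\ 4\,.
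\end{equation}
Here and in the next section we use an averaging formula which holds for any
K\"ahler curvature tensor. Let $u_1,u_2,u_3$ be a unitary basis, and put
$h_j:=h(u_j)$ and $\beta_{jk}:=W(u_j,Ju_j,u_k,Ju_k)$. For $x_j\geq0$ with
$x_1+x_2+x_3=1$, the mean value of
$h\big(\sum_j\sqrt{x_j}\,e^{i\theta_j}u_j\big)$ over the angles $\theta_j$ is
\begin{equation}\label{mean}
F(x_1,x_2,x_3)\ =\ \sum_jh_j\,x_j^2+4\sum_{j<k}\beta_{jk}\,x_jx_k\,.
\end{equation}

\begin{exa}\label{s3s3}
The isotropy group of $S^3\times S^3$ acts as $\SO(3)\subset\SU(3)$, and this
is the holonomy group of $\nabla$. It preserves an orthogonal splitting
$V_0\oplus JV_0$, but no complex line. For $X\in V_0$ we have $R(X,JX)=0$, and
hence $H(X)=0$.
\end{exa}

\begin{exa}\label{flag}
The tangent bundle of $F(1,2)$ is a sum of three parallel complex lines. By
\eqref{line}, $h_j=3$ and $\beta_{jk}=-3/2$, so that
$F(\frac13,\frac13,\frac13)=-1$. Hence $H_{\min}\leq0$ and $H_{\max}\geq4$.
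\end{exa}

\begin{exa}\label{cp3}
On $\CP^3$ the fibres of the twistor fibration define a parallel complex line
$\ell$, and the isotropy group is transitive on the unit sphere of
$\ell^\perp$. Take $u_1\in\ell$. Since $h$ is constant on the unit sphere of
$\ell^\perp$, formula \eqref{mean} gives $h_2=h_3=2\beta_{23}$. On the other
hand, $h_2+\beta_{12}+\beta_{23}=0$ and $\beta_{12}=-3/2$, so $h_2=1$. For a
unit vector whose $\ell$-component has squared length $x$ we obtain
\[
H\ =\ 10\,x^2-8\,x+2\,,\qquad h+3\ =\ 6\,x^2+4\,(1-x)^2\,.
\]
The first formula shows that $H$ ranges over $[2/5,4]$. The second shows that
the sum of $W$ and the K\"ahler tensor of constant holomorphic sectional
curvature $3$ is the curvature tensor of $\CP^1\times\CP^2$, where the factors
have holomorphic sectional curvatures $6$ and $4$.

Decompose orthonormal vectors as $X=X'+X''$ and $Y=Y'+Y''$ along
$\ell\oplus\ell^\perp$, and put $a:=g(JX',Y')$, $b:=g(JX'',Y'')$ and
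$\rho:=|X''\wedge Y''|$. Then $|b|\leq\rho$ and $|a|+\rho\leq1$, and
\begin{align*}
K(X,Y)&=1+\big(6a^2+\rho^2+3b^2\big)-\tfrac34\big(1+3(a+b)^2\big)\\
&=\tfrac14+\tfrac14\big(15\,a^2-18\,ab+3\,b^2+4\,\rho^2\big)\,.
\end{align*}
The last bracket is at least $15a^2-18ab+7b^2\geq0$ and at most
$15(|a|+\rho)^2\leq15$. Both bounds are attained. In agreement with the
pinching constant found in \cite{Zi}, we have
\[
K_{\min}=\tfrac14\,,\qquad K_{\max}=4\,,\qquad
H_{\min}=\tfrac25\,,\qquad H_{\max}=4\,.
\]
\end{exa}

\section{The pinching of $6$-dimensional nearly K\"ahler
manifolds}\label{six}
\noindent
We return to an arbitrary $M^6$. The numbers $h$ and $d$ of a single maximal
vector force the existence of planes of small curvature at the same point.

\begin{lem}\label{small}
If $X$ is a maximal vector, then at its base point
\[
K_{\min}\ \leq\ 1-\frac{h+d}{4}\,,\qquad
H_{\min}\ \leq\ 1-\frac d2\,,\qquad
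H_{\min}\ \leq\ 1-\frac h5-\frac{\sqrt3}{10}\,d\,.
\]
\end{lem}

\begin{proof}
Let $u_1=X$, and let $u_2,u_3$ be a unitary basis of $V$ consisting of
eigenvectors for $\beta_2,\beta_3$. By \eqref{beta},
\[
K(X,u_2)+K(X,Ju_2)\ =\ 2+\beta_2\,,
\]
which proves the first inequality. For the other two we use
$H_{\min}\leq1+F$. Since $h_2\leq h$,
\[
F\big(\tfrac12,\tfrac12,0\big)\ \leq\ \frac h2+\beta_2\ =\ -\frac d2\,.
\]
Next, $W$ is Ricci-flat, so $h_2=-\beta_2-\beta_{23}$ and
$h_3=-\beta_3-\beta_{23}$. The unknown number $\beta_{23}$ therefore enters $F$
with the coefficient $4x_2x_3-x_2^2-x_3^2$. This coefficient vanishes for
\[
x_1=\frac25\,,\qquad x_2=\frac{3+\sqrt3}{10}\,,\qquad
x_3=\frac{3-\sqrt3}{10}\,,
\]
and for these values
\[
F\ =\ \frac{4}{25}\,h+\frac{9}{25}\,(\beta_2+\beta_3)
+\frac{\sqrt3}{10}\,(\beta_2-\beta_3)\ =\ -\frac h5-\frac{\sqrt3}{10}\,d\,.
\qedhere
\]
\end{proof}

\begin{prop}\label{point}
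If $M^6$ is not homogeneous, then there is a point at which all of the
following statements hold:
\begin{enumerate}
\item $K_{\min}<\min\{\,1/4\,,\ H_{\max}/16\,\}$ and
$H_{\min}<\min\{\,2/5\,,\ H_{\max}/10\,\}$;
\item $R(X,Y,X,Y)+R(X,JY,X,JY)<0$ for some unit vectors $X,Y$ with
$Y\perp X,JX$;
\item $H_{\max}>2$, and if $K_{\min}\geq0$, then $H_{\max}>11/3$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{key}, there is a maximal vector $X$ with $E(X)<0$, that is,
\begin{equation}\label{negative}
d^2\ >\ 2\,h\,(3-h)\,.
\end{equation}
We work at its base point, where $H_{\max}=1+h$. From \eqref{maximal} we get
$h>1$. To prove (1), we apply Lemma~\ref{small} in three ranges.

If $1<h\leq2$, then $2h(3-h)\geq4$. Hence $d>2$, and
$K_{\min}\leq H_{\min}<0$.

If $2<h\leq3$, put $s:=3-h$, so that $H_{\max}=4-s$. Since $2h>4s\geq0$,
inequality \eqref{negative} gives $d>2s$. Therefore
\[
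K_{\min}\ <\ \frac{1-s}{4}\ \leq\ \frac{4-s}{16}\ \leq\ \frac14\,,\qquad
H_{\min}\ <\ \frac{2-(\sqrt3-1)\,s}{5}\ \leq\ \frac{4-s}{10}\ \leq\ \frac25\,.
\]

If $h>3$, then $K_{\min}<1/4$, $H_{\min}<2/5$ and $H_{\max}>4$.

\smallskip\noindent
For (2), observe that $h+d>3$. This is obvious if $h>3$, and for $1<h\leq3$ it
follows from $d^2>2h(3-h)\geq(3-h)^2$. If $Y$ is a unit eigenvector for
$\beta_2$, then \eqref{charsec} and \eqref{beta} give
\[
R(X,Y,X,Y)+R(X,JY,X,JY)\ =\ \frac32+\beta_2\ =\ \frac{3-h-d}{2}\ <\ 0\,.
\]
The first part of (3) is the inequality $h>1$. If $K_{\min}\geq0$, then the
first range is excluded, so $h>2$. Moreover, $d\leq4-h$ by Lemma~\ref{small}.
Inserting this into \eqref{negative}, we find $(3h-8)(h-2)>0$, and thus
$h>8/3$.
\end{proof}

\noindent
Comparing this with the examples, we arrive at the main result.

\begin{thm}\label{pinch}
Let $(M^6,g,J)$ be a complete, simply connected, strictly nearly K\"ahler
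manifold with $\Scal^g=30$. Suppose that at every point at least one of the
inequalities
\[
K_{\min}\ \geq\ \frac{1}{16}\,K_{\max}\,,\qquad
H_{\min}\ \geq\ \frac{1}{10}\,H_{\max}\,,\qquad
K_{\min}\ \geq\ \frac14\,,\qquad
H_{\min}\ \geq\ \frac25
\]
is satisfied. Then $M^6$ is the round sphere $S^6$ or the homogeneous nearly
K\"ahler manifold $\CP^3$. If, in addition, one of the inequalities holds
strictly at some point, then $M^6$ is the round sphere.
\end{thm}

\begin{proof}
Since $H_{\max}\leq K_{\max}$, all four inequalities fail at a point as in
Proposition~\ref{point}. Hence $M^6$ is homogeneous, and
Theorem~\ref{butruille} applies. By Examples~\ref{s3s3} and \ref{flag}, the
spaces $S^3\times S^3$ and $F(1,2)$ have $K_{\min}\leq H_{\min}\leq0<H_{\max}$,
so they satisfy none of the inequalities. By Example~\ref{cp3}, equality holds
in all four on $\CP^3$.
\end{proof}

\noindent
The other two parts of Proposition~\ref{point} lead to characterizations which
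include the remaining homogeneous spaces.

\begin{thm}\label{homog}
For a complete, simply connected, strictly nearly K\"ahler $6$-manifold, the
following conditions are equivalent:
\begin{enumerate}
\item it is one of the homogeneous spaces $S^6$, $S^3\times S^3$, $\CP^3$,
$F(1,2)$;
\item its characteristic connection has non-negative sectional curvature;
\item $R(X,Y,X,Y)+R(X,JY,X,JY)\geq0$ whenever $Y\perp X,JX$.
\end{enumerate}
\end{thm}

\begin{proof}
Formula \eqref{normal} shows that (1) implies (2), and (3) is a consequence of
(2). Finally, (3) implies (1) by Proposition~\ref{point} and
Theorem~\ref{butruille}.
\end{proof}

\begin{thm}\label{upper}
Let $(M^6,g,J)$ be a complete, simply connected, strictly nearly K\"ahler
manifold with $\Scal^g=30$. The following conditions are equivalent:
\begin{enumerate}
\item $M^6$ is the round sphere or the homogeneous $S^3\times S^3$;
\item $H\leq2$ everywhere;
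\item $K\geq0$ and $H\leq11/3$ everywhere.
\end{enumerate}
If $H<2$ everywhere, then $M^6$ is the round sphere.
\end{thm}

\begin{proof}
Under (2) or (3), $M^6$ is homogeneous by Proposition~\ref{point}, and
\eqref{line} excludes $\CP^3$ and $F(1,2)$. It remains to show that $K\geq0$
and $H_{\max}=2$ on $S^3\times S^3$. The first property follows from
\eqref{charsec} and \eqref{normal}. In the proof of Proposition~\ref{point} we
saw that a maximal vector with $E<0$ produces a negative sectional curvature of
$\nabla$. This is excluded by \eqref{normal}, so Theorem~\ref{key} applies. By
Example~\ref{s3s3}, only its case (2) is possible.
\end{proof}

\section{The pinching of nearly K\"ahler manifolds of arbitrary dimension}
\noindent
Let $(M^{2n},g,J)$ be a compact nearly K\"ahler manifold of positive sectional
curvature and constant scalar curvature. It is simply connected by Synge's
theorem, and it is not a Riemannian product. A complete, simply connected
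nearly K\"ahler manifold is the product of a K\"ahler manifold and a strictly
nearly K\"ahler manifold (see \cite{Gr1}, \cite{Na1}), so only one of these
factors is present. In the K\"ahler case, $M^{2n}$ is Hermitian symmetric
\cite{Gr2} and positively curved. Hence it is $\CP^n$ with a Fubini--Study
metric.

Suppose now that $M^{2n}$ is strictly nearly K\"ahler and that $n\neq3$. By
Nagy's theorem \cite[Thm~1.1]{Na2}, it is either a homogeneous nearly K\"ahler
manifold or the twistor space of a quaternionic K\"ahler manifold of positive
scalar curvature, equipped with its canonical nearly K\"ahler structure. In the
second case the twistor fibration is a Riemannian submersion. The base then has
positive sectional curvature, and it is a quaternionic projective space by a
theorem of Berger \cite{Be2}. Thus $(M^{2n},g,J)$ is homogeneous in both cases.

According to Wallach (\cite{Wa}, see also \cite{WZ}), the simply connected
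homogeneous spaces of even dimension and positive curvature are the rank one
symmetric pairs and
\begin{gather*}
\mathrm{G}_2/\SU(3)\,,\qquad \Sp(k+1)/\U(1)\Sp(k)\,,\\
\SU(3)/T^2\,,\qquad \Sp(3)/\Sp(1)^3\,,\qquad \mathrm{F}_4/\mathrm{Spin}(8)\,.
\end{gather*}
Outside dimension six, the isotropy representation commutes with a complex
structure only for $\SU(n+1)/\U(n)$, which is K\"ahler, and for
$\Sp(k+1)/\U(1)\Sp(k)$. Consequently, $M^{2n}$ is the twistor space
$\CP^{2k+1}$ with its $\Sp(k+1)$-invariant strictly nearly K\"ahler structure.

The fixed point set of $\Sp(k-1)$ in this space is a totally geodesic,
$J$-invariant copy of $\CP^3$. For a vertical vector $X\neq0$, the endomorphism
$\nabla^g_XJ$ is non-zero and commutes with $\Sp(k)$, so it is invertible on
the horizontal space. The submanifold $\CP^3$ is therefore strictly nearly
K\"ahler, and by Example~\ref{cp3} the ambient space is nowhere strictly
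$1/16$-pinched. Together with Theorem~\ref{pinch}, this proves the optimal
pinched form of Gray's conjecture.

\begin{thm}\label{alldim}
Let $(M^{2n},g,J)$ be a compact nearly K\"ahler manifold of constant scalar
curvature such that
\[
K_{\min}\ \geq\ \frac1{16}\,K_{\max}\ >\ 0
\]
at every point. Then, up to scaling, $M^{2n}$ is $\CP^n$ with the
Fubini--Study metric, the round sphere $S^6$, or a homogeneous strictly nearly
K\"ahler twistor space $\CP^{2k+1}$ with $k\geq1$. If the first inequality is
strict at one point, then only the first two cases occur. This last statement
becomes false if $1/16$ is replaced by any smaller positive constant.
\end{thm}

\begin{rem}
The pinching hypothesis was needed for the classification only in dimension
six. Whether it can be weakened there to $K>0$ remains open. By
Proposition~\ref{point}, any further example, normalized to $\Scal^g=30$, would
have a point where $H_{\max}>11/3$ and $K_{\min}<\min\{1/4,\,H_{\max}/16\}$.
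\end{rem}

\begin{thebibliography}{Na2}

\bibitem[AS]{AS} W.~Ambrose and I.~M.~Singer, \emph{On homogeneous Riemannian
manifolds}, Duke Math. J. 25 (1958), 647--669.

\bibitem[Ba]{Ba} C.~B\"ar, \emph{Real Killing spinors and holonomy}, Comm.
Math. Phys. 154 (1993), 509--521.

\bibitem[BM]{BM} F.~Belgun and A.~Moroianu, \emph{Nearly K\"ahler
$6$-manifolds with reduced holonomy}, Ann. Global Anal. Geom. 19 (2001),
307--319.

\bibitem[Be1]{Be1} M.~Berger, \emph{Sur les vari\'et\'es d'Einstein
compactes}, Comptes Rendus de la IIIe R\'eunion du Groupement des
Math\'ematiciens d'Expression Latine (Namur, 1965), 35--55.

\bibitem[Be2]{Be2} M.~Berger, \emph{Trois remarques sur les vari\'et\'es
riemanniennes \`a courbure positive}, C. R. Acad. Sci. Paris 263 (1966),
A76--A78.

\bibitem[Br]{Br} S.~Brendle, \emph{Einstein manifolds with nonnegative
isotropic curvature are locally symmetric}, Duke Math. J. 151 (2010), 1--21.

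\bibitem[BS]{BS} S.~Brendle and R.~Schoen, \emph{Classification of manifolds
with weakly $1/4$-pinched curvatures}, Acta Math. 200 (2008), 1--13.

\bibitem[Bu]{Bu} J.-B.~Butruille, \emph{Classification des vari\'et\'es
approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. 27
(2005), 201--225.

\bibitem[Ca]{Ca} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle
with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem[DK]{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem[FH]{FH} L.~Foscolo and M.~Haskins, \emph{New $\mathrm{G}_2$-holonomy
cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann.
of Math. 185 (2017), 59--130.

\bibitem[Gr1]{Gr1} A.~Gray, \emph{The structure of nearly K\"ahler manifolds},
Math. Ann. 223 (1976), 233--248.

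\bibitem[Gr2]{Gr2} A.~Gray, \emph{Compact K\"ahler manifolds with nonnegative
sectional curvature}, Invent. Math. 41 (1977), 33--43.

\bibitem[Ha]{Ha} R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[Ki]{Ki} V.~F.~Kirichenko, \emph{$K$-spaces of maximal rank}, Mat.
Zametki 22 (1977), 465--476.

\bibitem[KN]{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential
geometry}, Vol.~I, Interscience, New York, 1963.

\bibitem[MZ]{MZ} N.~Mok and J.-Q.~Zhong, \emph{Curvature characterization of
compact Hermitian symmetric spaces}, J. Differential Geom. 23 (1986), 15--67.

\bibitem[Na1]{Na1} P.-A.~Nagy, \emph{On nearly-K\"ahler geometry}, Ann. Global
Anal. Geom. 22 (2002), 167--178.

\bibitem[Na2]{Na2} P.-A.~Nagy, \emph{Nearly K\"ahler geometry and Riemannian
foliations}, Asian J. Math. 6 (2002), 481--504.

\bibitem[SS]{SS} K.~Sekigawa and T.~Sato, \emph{Nearly K\"ahler manifolds with
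positive holomorphic sectional curvature}, Kodai Math. J. 8 (1985), 139--156.

\bibitem[Wa]{Wa} N.~Wallach, \emph{Compact homogeneous Riemannian manifolds
with strictly positive curvature}, Ann. of Math. 96 (1972), 277--295.

\bibitem[WZ]{WZ} B.~Wilking and W.~Ziller, \emph{Revisiting homogeneous spaces
with positive curvature}, J. Reine Angew. Math. 738 (2018), 313--328.

\bibitem[Zi]{Zi} W.~Ziller, \emph{Homogeneous Einstein metrics on spheres and
projective spaces}, Math. Ann. 259 (1982), 351--358.

\end{thebibliography}

\end{document}
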